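\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ol}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Locating hot spots by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnanini and Poggesi proved that, in a bounded domain of $\RR^N$ with mean convex boundary, the distance to the boundary of a maximum point of the torsion function is at least $1/\sqrt N$ times the inradius. Their proof rests on a gradient estimate. We give a short proof that replaces this estimate by the second derivative test at one interior point. The equation is never differentiated, and the solution need only be continuous at the boundary.
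\par
The same argument proves their theorems on the first eigenfunction, the heat equation, and quasilinear equations, isotropic or not. For the heat equation, and for domains that are not mean convex, it gives better bounds.
\end{abstract}

\maketitle

\section{Introduction}

The maximum points of the solution of a Dirichlet problem often have a concrete meaning. They mark the fastest stream lines in a pipe, the largest deflection of a membrane, or the hottest places in a conductor. They can seldom be computed, so one would like to confine them to a region determined by the shape of the domain.
\par
Let $\Om\subset\RR^N$, $N\ge2$, be a bounded domain with boundary $\Ga$. We write $d_\Ga(x)$ for the distance from $x\in\ol\Om$ to $\Ga$, and $r_\Om=\max_{\ol\Om}d_\Ga$ for the \textit{inradius}. The boundary is \textit{mean convex} if it is of class $C^2$ and its mean curvature $\cM$, taken with respect to the inward normal, is non-negative. The model problem is that of the \textit{torsion function}, the solution $u\in C^0(\ol\Om)\cap C^2(\Om)$ of
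\begin{equation}\label{torsion}
-\De u=N \ \text{ in } \Om,\qquad u=0 \ \text{ on } \Ga.
\end{equation}
Our main purpose is to give a simpler proof of the following theorem of Magnanini and Poggesi \cite[Theorem 1.1]{MP}.

\begin{thm}\label{th:torsion}
If $\Ga$ is mean convex, then every maximum point $z$ of the solution of \eqref{torsion} satisfies
$$
\frac{d_\Ga(z)}{r_\Om}\ge\frac1{\sqrt N}.
$$
\end{thm}

With $M=u(z)$, the theorem follows from the two inequalities
$$
r_\Om^2\le 2M\le N\,d_\Ga(z)^2 .
$$
The first is elementary. The second is obtained in \cite{MP}, after Payne and Philippin \cite{PP}, by integrating the bound $|\na u|^2\le2N(M-u)$ along a segment. That bound requires a differential inequality for a so-called $P$-function, the strong maximum principle, Hopf's lemma, second order regularity up to $\Ga$, and an approximation of $\Om$ by smoother domains. Gradient bounds are also the basis of the related results in \cite{DGG} and of the recent Riemannian ones in \cite{EGM}.
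\par
None of these tools is needed. For any $L>d_\Ga(z)$, let $h$ be the parabola that rises from $h(0)=0$ to its vertex $h(L)=M$, continued as a constant. Then $u-h(d_\Ga)$ has a positive maximum, and the second derivative test at that maximum reads $2M\le NL^2$. The complete proof is in Sections \ref{sub:lemmas} and \ref{sub:proof}.
\par
The ingredients have a long history. Barriers depending on $d_\Ga$ in mean convex domains go back at least to Serrin \cite{Se}, and touching a distance function from above by a smooth one is Calabi's device \cite{Ca}. Our Lemma \ref{lem:rho} is a pointwise form of the known superharmonicity of $d_\Ga$ \cite{LLL}.
\par
The closest method is that of Andrews and Xiong \cite{AX}, who avoid $P$-functions by comparing $u$ with a one-dimensional profile having the same range. They obtain two-point estimates and gradient bounds in this way, and treat Dirichlet problems in \cite[Section 8]{AX}. Parabolic comparisons with functions of $d_\Ga$ are found in \cite{AC} and \cite[Section 6]{LTW}. We claim no novelty for this principle. What we add is a shortcut to Theorem \ref{th:torsion}: the profile is explicit, its plateau excludes the points where the test would fail, and the curvature is read off the local graph of $\Ga$. There is no doubling of variables, second variation formula, or analysis of the cut locus.
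\par
For convex sets, Brasco, Prinari and Zagati \cite{BPZ} locate maximum points of Lane--Emden solutions by comparison with a profile of width $r_\Om$. For \eqref{torsion}, such a comparison gives $u\le N(r_\Om d_\Ga-d_\Ga^2/2)$, and hence the smaller constant $1-\sqrt{1-1/N}$.
\par
The other main results of \cite{MP} can be proved in the same way. Let $\la_1(\Om)$ be the first Dirichlet eigenvalue of $-\De$, let $\phi_1$ be the positive eigenfunction with maximum $1$, and let $B$ be the unit ball. The next statement is \cite[Theorem 1.2]{MP}; for earlier results on convex domains, see \cite{GJ,BMS}.

\begin{thm}\label{th:eigen}
If $\Ga$ is mean convex, then every maximum point $z$ of $\phi_1$ satisfies
$$
d_\Ga(z)\ge\frac{\pi}{2\sqrt{\la_1(\Om)}}\ge\frac{\pi\,r_\Om}{2\sqrt{\la_1(B)}}.
$$
\end{thm}

The \textit{hot spots} of a grounded conductor are the spatial maximum points of the classical solution, continuous on $\ol\Om\times[0,\infty)$, of
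\begin{equation}\label{heat}
u_t=\De u \ \text{ in } \Om\times(0,\infty),\qquad u=0 \ \text{ on } \Ga\times(0,\infty),\qquad u(\cdot,0)=g.
\end{equation}

\begin{thm}\label{th:heat}
Let $\Ga$ be mean convex. Let $g\in C^0(\ol\Om)$ be non-negative, with $0<S<\infty$, where $S=\sup_\Om g/\phi_1$. If $z(t)$ is a hot spot at time $t>0$ and $M(t)=u(z(t),t)$, then
$$
\frac{d_\Ga(z(t))}{r_\Om}\ge\frac1{\sqrt{\la_1(B)}}\,\arcsin\frac{M(t)\,e^{\la_1(\Om)t}}{S}.
$$
\end{thm}

In \cite[Theorem 1.3]{MP}, $g$ is of class $C^1$ and the lower bound is $M(t)e^{\la_1(\Om)t}/K$, where
$$
K=\sqrt{\la_1(B)}\,\max\Bigl\{S,\ \max_{\ol\Om}\sqrt{g^2+|\na g|^2/\la_1(\Om)}\Bigr\}.
$$
Since $\arcsin s\ge s$, Theorem \ref{th:heat} contains that result and shows that the term with $\na g$ can be dropped. For $g=\phi_1$ it returns the constant of Theorem \ref{th:eigen}.
\par
Finally, let $H$ be a norm and let $\Phi$ be a Young function with conjugate $\Psi$. Denote by $d^o_\Ga$ and $r^o_\Om$ the distance to $\Ga$ and the inradius in the dual norm. The assumptions and definitions are given in Section \ref{sub:setting}.

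\begin{thm}\label{th:aniso}
Let $\Ga$ be $H$-mean convex, and let $u$ be the weak solution of
\begin{equation}\label{aniso}
-\dv\{\na(\Phi\circ H)(\na u)\}=N \ \text{ in } \Om,\qquad u=0 \ \text{ on } \Ga.
\end{equation}
Then every maximum point $z$ of $u$ satisfies
$$
d^o_\Ga(z)\ge\frac1N\,\Psi^{-1}\bigl(N\,\Psi(r^o_\Om)\bigr).
$$
\end{thm}

This is \cite[Theorem 1.5]{MP}, and for the Euclidean norm it is \cite[Theorem 1.4]{MP}. Our proof does not use continuity of $\na u$.
\par
Section \ref{sec:torsion} contains the proof of Theorem \ref{th:torsion} and its extension to all $C^2$ domains. Theorems \ref{th:eigen} and \ref{th:heat} are proved in Section \ref{sec:heat}, and Theorem \ref{th:aniso} in Section \ref{sec:aniso}.

\section{Maximum points of the torsion function}\label{sec:torsion}

\subsection{Bounds for $u$ and for the distance}\label{sub:lemmas}
We start with the classical bound from below (compare \cite[Lemma 2.1]{MP}).

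\begin{lem}\label{lem:below}
The solution of \eqref{torsion} satisfies $\max_{\ol\Om}u\ge r_\Om^2/2$.
\end{lem}

\begin{proof}
Let $d_\Ga(x_\Om)=r_\Om$. The function $u+|x-x_\Om|^2/2$ is harmonic in $\Om$ and at least $r_\Om^2/2$ on $\Ga$. Hence $u(x_\Om)\ge r_\Om^2/2$.
\end{proof}

The function $d_\Ga$ need not be differentiable, but the distance to $\Ga$ in a fixed direction is a smooth substitute for it.

\begin{lem}\label{lem:rho}
Let $\Ga$ be of class $C^2$, let $x_0\in\Om$, and let $y\in\Ga$ be a nearest point to $x_0$. There is a $C^2$ function $\rho\ge d_\Ga$, defined near $x_0$, such that
$$
\rho(x_0)=d_\Ga(x_0),\qquad|\na\rho(x_0)|=1,\qquad\De\rho(x_0)=-(N-1)\,\cM(y).
$$
\end{lem}

\begin{proof}
Take coordinates $x=(x',x_N)$ with origin at $y$ and $x_N$-axis along the inward normal, so that $x_0=(0,d_\Ga(x_0))$. Near $y$, the boundary is a graph $x_N=\gamma(x')$, with $\gamma(0)=0$, $\na\gamma(0)=0$ and $\De\gamma(0)=(N-1)\cM(y)$. Set
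$$
\rho(x)=x_N-\gamma(x').
$$
For $x$ near $x_0$, this is the length of the segment from $x$ to $(x',\gamma(x'))\in\Ga$, so $\rho\ge d_\Ga$. The three identities are immediate.
\end{proof}

\subsection{The location of the maximum points}\label{sub:proof}

\begin{proof}[\bf Proof of Theorem \ref{th:torsion}]
Let $M=u(z)>0$, fix any $L>d_\Ga(z)$, and define the non-decreasing function
$$
h(s)=M-M\,(1-s/L)_+^2,\qquad s\ge0,
$$
where $a_+=\max(a,0)$. The function $u-h(d_\Ga)$ is zero on $\Ga$, non-positive where $d_\Ga\ge L$, and positive at $z$. It therefore attains its maximum at a point $x_0$ with $0<d_\Ga(x_0)<L$.
\par
Take $\rho$ from Lemma \ref{lem:rho}. Near $x_0$ we have $u-h(\rho)\le u-h(d_\Ga)$, with equality at $x_0$. Thus the $C^2$ function $u-h(\rho)$ has a local maximum at $x_0$, and at that point
\begin{equation}\label{test}
-N=\De u\le h''(\rho)\,|\na\rho|^2+h'(\rho)\,\De\rho=-\frac{2M}{L^2}-(N-1)\,\cM(y)\,h'(\rho).
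\end{equation}
Since $\cM\ge0$ and $h'\ge0$, we get $NL^2\ge2M$, and $2M\ge r_\Om^2$ by Lemma \ref{lem:below}. Let $L$ decrease to $d_\Ga(z)$.
\end{proof}

\begin{rem}
The proof also applies to convex domains with no smoothness. One takes for $\rho$ the distance to a supporting hyperplane at $y$.
\end{rem}

\subsection{Domains that are not mean convex}
The sign of $\cM$ was not used in deriving \eqref{test}.

\begin{cor}\label{cor:general}
Let $\Ga$ be of class $C^2$, with $\cM\ge-\kappa$ for some $\kappa\ge0$. If $z$ is a maximum point of the solution of \eqref{torsion}, then $\delta=d_\Ga(z)/r_\Om$ satisfies
$$
N\delta^2+(N-1)\,\kappa\,r_\Om\,\delta\ge1.
$$
\end{cor}

\begin{proof}
As $0\le h'\le2M/L$, inequality \eqref{test} gives $NL^2\ge2M\,[1-(N-1)\kappa L]$. Hence $NL^2\ge r_\Om^2\,[1-(N-1)\kappa L]$, by Lemma \ref{lem:below} if the bracket is positive and trivially otherwise. Let $L$ decrease to $d_\Ga(z)$.
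\end{proof}

Since $\delta\le1$, we recover the bound $N\delta^2\ge1-(N-1)\kappa r_\Om$ of \cite[Corollary 2.6]{MP}. Unlike that bound, Corollary \ref{cor:general} remains informative when $(N-1)\kappa r_\Om\ge1$.

\section{Hot spots in a grounded conductor}\label{sec:heat}

Throughout this section, $\Ga$ is mean convex and $\la=\la_1(\Om)$. A ball of radius $r_\Om$ fits in $\Om$, so monotonicity and scaling of the eigenvalue give
\begin{equation}\label{mono}
\la\le\la_1(B)/r_\Om^2 .
\end{equation}

\subsection{The first eigenfunction}
Here the profile is a sine, and it is convenient to invert it.

\begin{lem}\label{lem:arcsin}
We have $\arcsin\phi_1\le\sqrt\la\,d_\Ga$ on $\ol\Om$.
\end{lem}

\begin{proof}
Fix $0<\theta<1$ and $k>\sqrt\la$, and set $v=\arcsin(\theta\phi_1)$. Suppose that $v-k\,d_\Ga$, which is zero on $\Ga$, has a positive maximum at some $x_0\in\Om$. With $\rho$ as in Lemma \ref{lem:rho}, $v-k\rho$ has a local maximum at $x_0$. Hence $|\na v|=k$ and $\De v\le k\De\rho\le0$ at $x_0$, and there
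$$
-\la\sin v=\De(\sin v)=\cos v\,\De v-\sin v\,|\na v|^2\le-k^2\sin v.
$$
This is impossible, as $\sin v>0$ and $k^2>\la$. Thus $v\le k\,d_\Ga$, and we let $\theta\to1$ and $k\to\sqrt\la$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:eigen}]
Evaluate Lemma \ref{lem:arcsin} at $z$, where $\phi_1=1$, and use \eqref{mono}.
\end{proof}

\subsection{Hot spots at finite times}
No parabolic gradient estimate is required.

\begin{proof}[\bf Proof of Theorem \ref{th:heat}]
The function $Se^{-\la t}\phi_1$ solves the heat equation, vanishes on $\Ga$, and is at least $g$ at $t=0$. By the maximum principle $0\le u\le Se^{-\la t}\phi_1$, as in \cite[Lemma 1]{PPV}. Lemma \ref{lem:arcsin} and \eqref{mono} then give
$$
\arcsin\frac{M(t)\,e^{\la t}}{S}\le\arcsin\phi_1(z(t))\le\sqrt\la\,d_\Ga(z(t))\le\sqrt{\la_1(B)}\,\frac{d_\Ga(z(t))}{r_\Om}.\qedhere
$$
\end{proof}

\section{Quasilinear operators, isotropic and anisotropic}\label{sec:aniso}

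\subsection{The setting}\label{sub:setting}
Let $H$ be a norm on $\RR^N$, of class $C^2$ away from the origin. Let $\Phi\in C^1([0,\infty))\cap C^2((0,\infty))$, with $\Phi(0)=0$, and set $\phi=\Phi'$. We assume that $\Phi\circ H$ is strictly convex, that $\phi(0)=0$, and that
$$
\phi'(\sigma)>0,\qquad c\,\sigma^{p-1}-C\le\phi(\sigma)\le C\,(1+\sigma^{p-1})\qquad\text{for }\sigma>0,
$$
with constants $p>1$ and $c,C>0$. These conditions follow from those in \cite[Sections 4.1 and 5]{MP}. The Young conjugate of $\Phi$ is $\Psi(\tau)=\int_0^\tau\psi$, where $\psi=\phi^{-1}$. The vector field
$$
A(\xi)=\na(\Phi\circ H)(\xi)=\phi(H(\xi))\,\na H(\xi),\qquad A(0)=0,
$$
is odd, continuous, strictly monotone, and $C^1$ away from the origin.
\par
The weak solution of \eqref{aniso} is the function $u\in W^{1,p}_0(\Om)$ such that
$$
\int_\Om\lan A(\na u),\na\zeta\ran\,dx=N\int_\Om\zeta\,dx\qquad\text{for all }\zeta\in W^{1,p}_0(\Om).
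$$
We use one standard regularity fact: under the above growth conditions, and for $\Ga$ of class $C^2$, $u$ is continuous on $\ol\Om$ and zero on $\Ga$ (see \cite[Chapter 4, Sections 1 and 7]{LU}; for $p>N$ this is Morrey's embedding).
\par
The dual norm is $H^o(\eta)=\max_{H(\xi)\le1}\lan\xi,\eta\ran$, and in turn $H$ is the dual of $H^o$. We set $d^o_\Ga(x)=\min_{y\in\Ga}H^o(x-y)$ and $r^o_\Om=\max_{\ol\Om}d^o_\Ga$. Note that
\begin{equation}\label{dual}
\xi\ne0,\quad H^o(e)=1,\quad\lan\xi,e\ran=H(\xi)\qquad\Longrightarrow\qquad\na H(\xi)=e,
\end{equation}
because the non-negative function $H-\lan\cdot,e\ran$ vanishes at $\xi$.
\par
Let $\Ga$ be of class $C^2$, with inward unit normal $\nu$ at $y$. Its \textit{anisotropic mean curvature} $\cM_a(y)$ is defined by
$$
(N-1)\,\cM_a(y)=-\dv[\na H(\na v)](y)=-\tr[\na^2H(\na v)\,\na^2v](y).
$$
Here $v$ is any $C^2$ function near $y$ that vanishes on $\Ga$ and whose gradient at $y$ is a positive multiple of $\nu$. The choice of $v$ is immaterial: $\na^2H(\xi)$ annihilates $\xi$ and is homogeneous of degree $-1$, so only the second fundamental form of $\Ga$ enters. The boundary is \textit{$H$-mean convex} if $\cM_a\ge0$. For the Euclidean norm, $\cM_a=\cM$.

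\subsection{Bounds for $u$ and for the anisotropic distance}
The first two lemmas correspond to Lemmas \ref{lem:below} and \ref{lem:rho}. The first uses the same comparison function as \cite[Section 5.2]{MP}.

\begin{lem}\label{lem:below2}
The weak solution of \eqref{aniso} satisfies $\max_{\ol\Om}u\ge\Psi(r^o_\Om)$.
\end{lem}

\begin{proof}
Place the origin at a point where $d^o_\Ga=r^o_\Om$. The Lipschitz function $w(x)=\Psi(r^o_\Om)-\Psi(H^o(x))$ is non-positive on $\Ga$. For almost every $x$, the gradient $\xi=\na H^o(x)$ exists. It satisfies $\lan\xi,x\ran=H^o(x)$ and $\lan\xi,\cdot\ran\le H^o$, so that $H(\xi)=1$. By \eqref{dual}, $\na H(\xi)=x/H^o(x)$, and hence
$$
A(\na w)=-\phi\bigl(\psi(H^o(x))\bigr)\,\na H(\xi)=-x .
$$
Thus $-\dv A(\na w)=N$ weakly. We test this equation and \eqref{aniso} with $(w-u)_+$ and subtract. Strict monotonicity of $A$ gives $\na(w-u)_+=0$, so $w\le u$. In particular, $u(0)\ge\Psi(r^o_\Om)$.
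\end{proof}

\begin{lem}\label{lem:rho2}
Let $\Ga$ be $H$-mean convex, $x_0\in\Om$ and $t=d^o_\Ga(x_0)$. There is a $C^2$ function $\rho\ge d^o_\Ga$, defined near $x_0$, with $\rho(x_0)=t$ and $\na\rho(x_0)\neq0$, such that
$$
\dv A(\na(h\circ\rho))(x_0)\le(\phi\circ h')'(t)
$$
for every function $h$ of class $C^2$ near $t$ with $h'(t)>0$.
\end{lem}

\begin{proof}
Write $x_0=y+te$, with $y\in\Ga$ and $H^o(e)=1$, and let $\nu$ be the inward unit normal at $y$. The convex set $\{x:H^o(x-x_0)<t\}$ lies in $\Om$ and has $y$ on its boundary. If $H^o(\eta)<1$, this set contains $x_0-t\eta=y+t(e-\eta)$, so $\lan\nu,e-\eta\ran\ge0$. Taking the supremum in $\eta$ gives $\lan\nu,e\ran=H(\nu)>0$, and then $\na H(\nu)=e$ by \eqref{dual}.
\par
In particular, near $y$ the boundary is a $C^2$ graph in the direction $e$. On a thin cylinder around the line $\ell=y+\RR e$, define $\rho(x)$ by requiring that $x-\rho(x)e$ belong to this graph. Then $\rho(x_0)=t$, and $d^o_\Ga(x)\le H^o(\rho(x)e)=\rho(x)$ near $x_0$.
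\par
Since $\rho(x+se)=\rho(x)+s$, both $\na\rho$ and $\na^2\rho$ are constant on $\ell$, and $\lan\na\rho,e\ran=1$. Since $\rho$ vanishes on $\Ga$ near $y$, we find $\na\rho=\nu/H(\nu)$ on $\ell$. Therefore
$$
H(\na\rho)=1,\qquad\na H(\na\rho)=e,\qquad\dv[\na H(\na\rho)]=-(N-1)\,\cM_a(y)\qquad\text{on }\ell.
$$
Near $x_0$ we have $A(\na(h\circ\rho))=f\,\na H(\na\rho)$, with $f=\phi\bigl(h'(\rho)H(\na\rho)\bigr)$. As $f(y+se)=\phi(h'(s))$, the divergence at $x_0$ equals
$$
\lan\na f,e\ran+f\,\dv[\na H(\na\rho)]=(\phi\circ h')'(t)-(N-1)\,\phi(h'(t))\,\cM_a(y),
$$
and $\cM_a(y)\ge0$.
\end{proof}

The second derivative test remains valid for weak solutions. This is the usual passage from weak to viscosity solutions (see \cite{JLM} for the $p$-laplacian).

\begin{lem}\label{lem:test}
Let $u$ be the weak solution of \eqref{aniso}, and let $w$ be of class $C^2$ near $x_0\in\Om$, with $\na w(x_0)\ne0$. If $u-w$ has a local maximum at $x_0$, then $\dv A(\na w)(x_0)\ge-N$.
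\end{lem}

\begin{proof}
Adding $|x-x_0|^4$ to $w$, we may assume that the maximum is strict. If the claim fails, then $N+\dv A(\na w)<0$ on a small closed ball $U\subset\Om$ centered at $x_0$, on which $\na w\neq0$ and $x_0$ is the only maximum point of $u-w$. Choose $m$ with $\max_{\partial U}(u-w)<m<(u-w)(x_0)$. Let $\zeta=(u-w-m)_+$ in $U$ and $\zeta=0$ elsewhere. Since $A$ is monotone and $\zeta\not\equiv0$,
$$
0\le\int_U\lan A(\na u)-A(\na w),\na\zeta\ran\,dx=\int_U[N+\dv A(\na w)]\,\zeta\,dx<0,
$$
a contradiction.
\end{proof}

\subsection{The location of the maximum points}

\begin{proof}[\bf Proof of Theorem \ref{th:aniso}]
Let $M=u(z)$, which is positive by Lemma \ref{lem:below2}, and fix $L>d^o_\Ga(z)$. The quantity $\Psi(kL)/k=\int_0^L\psi(ks)\,ds$ increases continuously from $0$ to $\infty$ with $k$. Choose $k>0$ so that it equals $M$, and set
$$
h(s)=M-\frac1k\,\Psi\bigl(k\,(L-s)_+\bigr),\qquad s\ge0.
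$$
Then $h(0)=0$ and $h=M$ on $[L,\infty)$. On $(0,L)$, $h$ is of class $C^2$, with $h'>0$ and $\phi(h'(s))=k(L-s)$.
\par
As in Section \ref{sub:proof}, $u-h(d^o_\Ga)$ attains its maximum at a point $x_0$ with $0<d^o_\Ga(x_0)<L$. With $\rho$ from Lemma \ref{lem:rho2}, $u-h(\rho)$ has a local maximum at $x_0$. Lemmas \ref{lem:test} and \ref{lem:rho2} give
$$
-N\le\dv A(\na(h\circ\rho))(x_0)\le-k .
$$
Hence $k\le N$, and Lemma \ref{lem:below2} yields
$$
\Psi(r^o_\Om)\le M=\frac{\Psi(kL)}{k}\le\frac{\Psi(NL)}{N}.
$$
Let $L$ decrease to $d^o_\Ga(z)$.
\end{proof}

\end{document}
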